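# A short proof of the Hao–Schreieder classification of minimal models with $\kappa=n-1$ and $c_1^{n-2}c_2=0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hao and Schreieder classified the minimal $n$-folds of Kodaira dimension $n-1$ with $c_1^{n-2}c_2=0$: they are the ones birational to certain diagonal quotients $(T\times E)/G$. We give a short proof of the full statement. The variety $T$ is a normalisation of the base of the Iitaka fibration in a finite field extension. All the required properties are read off from one étale map. Once $K_X$ is known to be semiample, the minimal model program is not used.

## 1. Introduction

We work over $\mathbb C$. A *minimal model* is a projective terminal $\mathbb Q$-factorial variety with nef canonical class. It is smooth in codimension two [KM, Cor. 5.18], and its class $c_2$ is the closure of the second Chern class of the smooth locus. For an elliptic curve $E$, the group $\operatorname{Aut}(E)$ includes the translations. An action is *free in codimension two* if it is free outside a closed set of codimension at least three.

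**Theorem** (Hao–Schreieder [HS, Theorem 1.1]). *Let $X$ be a minimal model of dimension $n\ge2$ with $\kappa(X)=n-1$. Then $c_1^{n-2}c_2(X)=0$ if and only if $X$ is birational to a quotient $Y=(T\times E)/G$, where*

1. *$Y$ has canonical singularities;*
2. *$E$ is an elliptic curve and $T$ is a normal projective variety with $K_T$ ample;*
3. *$G\subset\operatorname{Aut}(T)\times\operatorname{Aut}(E)$ is a finite group acting diagonally, faithfully on each factor, and freely in codimension two on $T\times E$.*

### Previous work

The theorem solves a problem of Kollár [Ko94, Remark 3.6]. The only proof I know in the literature is the original one, which has two main parts.

- A seven-step argument [HS, Theorem 3.1] makes a group action on a product diagonal. It uses Albanese varieties, rational singularities, the global invariant cycle theorem and moduli of elliptic curves with level structure.
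- A six-step argument [HS, §4] compares the quotient with $X$. It uses equivariant resolution, relative canonical models and terminalizations from [BCHM], the negativity lemma, and the theorem that flops connect minimal models.

Terminalizations and flops are used again for freeness in codimension two and for the converse. The later uniformisation theorems in [IMM] and [Mü] concern other Chern class equalities.

Several ideas used below are known. The reduction to elliptic surfaces appears in Grassi [Gr] and [HS]. Kollár [Ko15, §7] showed that generically isotrivial Calabi–Yau fibre spaces are birational to diagonal quotients; for surfaces see [Be, Ch. VI] and [Se]. The idea of rigidifying the fibres by a polarisation comes from this circle of results. Anella [An] compares certain genus one fibrations without exceptional divisors to Kollár's quotients in codimension one. Extending a relation between canonical and pulled-back divisors across codimension two appears in [Ko15, §1]. None of these results is assumed here.

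### What is new

The contribution is the proof, which replaces both main parts of the original.

- A polarised elliptic curve has finitely many automorphisms. Choosing a polarisation first therefore makes the Galois action diagonal from the start (Step 2).
- The resulting rational map $T\times E\dashrightarrow X$ is finite and étale away from codimension two in the base. The reason is that nonconstant maps between genus one curves are unramified (Step 3).

Freeness in codimension two, ampleness of $K_T$ and the canonical singularities of $Y$ follow directly, with no birational modification of $T$ or $X$. None of the tools listed above from the original proof is needed, and no statement of [HS] is used.

## 2. Standard facts and set-up

An open subset is *big* if its complement has codimension at least two. A fibre is *elliptic* if, with its reduced structure, it is a smooth curve of genus one. We write $e$ for the topological Euler number.

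A normal variety $V$ is canonical if $K_V$ is $\mathbb Q$-Cartier and $K_W-\beta^*K_V\geq0$ for one resolution $\beta:W\to V$. Birational projective canonical varieties therefore have the same pluricanonical forms.

Besides Bertini's theorem, Zariski's main theorem and resolution of singularities, we use three standard facts.

**(A) Semiampleness** (Kawamata [Ka, Theorem 1.1]). *If $X$ is projective and canonical, $K_X$ is nef, and $\kappa(X)$ equals the numerical dimension $\nu(K_X)$, then $K_X$ is semiample.*

The proof in [HS] also starts from the semiampleness of $K_X$.

**(B) Elliptic surfaces** (Kodaira; see [BHPV, III.11, V.7, V.10]). *Let $Z\to C$ be a relatively minimal smooth projective elliptic surface. Then $e(Z)=\sum_{c\in C}e(Z_c)$. Each $e(Z_c)$ is nonnegative, and it is zero exactly when $Z_c$ is elliptic. If $Z_c$ is elliptic, then the $j$-invariant of the fibres has no pole at $c$.*

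**(C) Extension of maps.** *Let $V$ be a smooth variety over a base $B$, and let $V'\to B$ be a projective morphism whose fibres contain no rational curves. Then every rational map $V\dashrightarrow V'$ over $B$ is a morphism.*

Indeed, the closure of the graph is proper and birational over $V$, and its fibres embed in fibres of $V'\to B$. A positive-dimensional fibre of a proper birational morphism onto a smooth variety contains a rational curve [KM, Prop. 1.3]. So the closure of the graph is finite over $V$, hence isomorphic to $V$.

### The Iitaka fibration

Let $X$ be as in the theorem. We have $\nu(K_X)\geq\kappa(X)=n-1$, and $\nu(K_X)=n$ would make $K_X$ big. So (A) gives a morphism with connected fibres
$$f:X\longrightarrow S=\operatorname{Proj}\bigoplus_{l\geq0}H^0(X,lK_X),\qquad mK_X\sim f^*H.$$
Here $S$ is normal of dimension $n-1$, the divisor $H$ is very ample, and $m>0$. By adjunction, the general fibre is a smooth curve of genus one. We write $X_s$ for the fibre over $s$.

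A *general curve* $C\subset S$ is an intersection of $n-2$ general members of $|H|$; for $n=2$ it is $S$ itself. A general curve meets a given constructible subset of $S$ if and only if that subset has dimension at least $n-2$. In particular it misses $\operatorname{Sing}S$ and $f(\operatorname{Sing}X)$. By Bertini's theorem, $C$ and $Z=f^{-1}(C)$ are smooth and connected.

Put $h=f^*H|_Z$, so that $h^2=0$. The normal bundle of $Z$ is $\mathcal O_Z(h)^{\oplus(n-2)}$, and adjunction gives $K_Z\equiv(\frac1m+n-2)h$. Thus $K_Z$ is nef and $K_Z\cdot h=0$. The Whitney formula $c(T_X|_Z)=c(T_Z)(1+h)^{n-2}$ now gives $c_2(X)\cdot Z=c_2(Z)=e(Z)$. Hence
$$(-m)^{n-2}\,c_1^{n-2}c_2(X)=e(Z)=\sum_{c\in C}e(X_c).$$
By (B), we conclude that
$$c_1^{n-2}c_2(X)=0\iff\text{all fibres of $f$ over a general curve are elliptic.}\tag{$*$}$$

## 3. Proof of "only if"

Assume that $c_1^{n-2}c_2(X)=0$.

### Step 1. The fibres are elliptic over a big open set, and $j$ is constant

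The set $\Sigma\subset S$ of points with non-elliptic fibre is constructible. Indeed, let $D\subset S$ be a subvariety. Over a dense open subset of $D$, the map $f^{-1}(D)_{\rm red}\to D$ is flat with reduced fibres. After shrinking this subset, either all or none of these fibres are smooth genus one curves. Constructibility follows by noetherian induction.

By $(*)$, a general curve misses $\Sigma$. Hence $S^\circ=S\setminus\overline\Sigma$ is big.

The $j$-invariant of the generic fibre is a rational function on the normal projective variety $S$. If it were nonconstant, it would have a pole along a divisor, so its restriction to a general curve would have a pole. This contradicts (B). So $j$ is constant, and we let $E$ be the complex elliptic curve with this invariant.

### Step 2. Construction of $T$ and $G$

Let $k=\mathbb C(S)$. Choose an ample line bundle $L$ on $X$, and let $d>0$ be its degree on the generic fibre. By Step 1, the geometric generic fibre $X_{\bar k}$ is isomorphic to $E_{\bar k}$. Since $E(\bar k)$ is divisible, every line bundle of degree $d$ on $E_{\bar k}$ has the form $\mathcal O(d[x])$. After composing with a translation, we obtain an isomorphism $E_{\bar k}\to X_{\bar k}$ that pulls $L$ back to $\mathcal O(d[0])$.

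This isomorphism and the identification of line bundles are defined over a finite Galois extension $k'/k$, with group $G$. Let $p:T\to S$ be the normalisation of $S$ in $k'$. Then $T$ is normal and projective, and $T/G=S$. Over a dense $G$-invariant open set $U\subset T$, the isomorphism spreads out to a morphism $\pi:U\times E\to X$. Its restrictions $\pi_t=\pi(t,\cdot)$ are isomorphisms
$$\pi_t:E\xrightarrow{\ \sim\ }X_{p(t)}\quad\text{with}\quad\pi_t^*L\simeq\mathcal O_E(d[0])\qquad(t\in U).$$

For $\gamma\in G$, the automorphism $\pi_{\gamma t}^{-1}\circ\pi_t$ of $E$ preserves the class of $d[0]$. There are only finitely many such automorphisms, namely the maps $x\mapsto\alpha(x)+a$ with $\alpha\in\operatorname{Aut}(E,0)$ and $da=0$. Since $U$ is irreducible,
$$\rho(\gamma):=\pi_{\gamma t}^{-1}\circ\pi_t$$
is independent of $t$. Moreover
$$\rho(\gamma\delta)=(\pi_{\gamma\delta t}^{-1}\pi_{\delta t})(\pi_{\delta t}^{-1}\pi_t)=\rho(\gamma)\rho(\delta),\qquad \pi(\gamma t,\rho(\gamma)x)=\pi(t,x).$$
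So $G$ acts on $E$ through $\rho$, and $\pi$ is invariant under the diagonal action.

In particular, $\pi$ descends to $(U/\ker\rho)\times E$. Replacing $T$, $U$ and $G$ by their quotients by $\ker\rho$, we may assume that **$G$ acts faithfully on both $T$ and $E$**.

Put $Y=(T\times E)/G$, with projection $g:Y\to S$. The map $\pi$ has degree $\deg p=|G|$, so it induces a **birational map $Y\dashrightarrow X$** over $S$.

### Step 3. The map $\pi$ is étale over a big open subset of $S$

Remove $p(\operatorname{Sing}T)$ from $S^\circ$, which remains big. Let $T^\circ$, $X^\circ$ and $Y^\circ$ be the preimages of $S^\circ$. Then $T^\circ$ is smooth, and it is big in $T$ because $p$ is finite.

The fibres of $X^\circ\to S^\circ$ are elliptic, so they contain no rational curves. By (C), $\pi$ extends to a $G$-invariant morphism over $S^\circ$,
$$\pi:T^\circ\times E\longrightarrow X^\circ.$$
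The degree of $\pi_t^*L$ is independent of $t\in T^\circ$, so it equals $d>0$. Hence every
$$\pi_t:E\longrightarrow(X_{p(t)})_{\rm red}$$
is a nonconstant map between smooth genus one curves. By the Riemann–Hurwitz formula, it is an unramified covering. This has two consequences.

First, the proper map $\pi$ has finite fibres. So $Y^\circ\to X^\circ$ is finite and birational. It is an isomorphism because $X^\circ$ is normal.

Second, $G$ acts freely on $T^\circ\times E$. Indeed, suppose that $\gamma$ fixes $(t,x)$. Then $\pi_t\circ\rho(\gamma)=\pi_t$, so $\rho(\gamma)$ is a deck transformation of the connected covering $\pi_t$. It fixes $x$, so it is the identity, and therefore $\gamma=1$.

Thus $\pi:T^\circ\times E\to Y^\circ\simeq X^\circ$ is finite and étale.

### Step 4. The remaining properties

**The action is free in codimension two.** An element $\gamma\neq1$ has a finite fixed set $E^\gamma$ on $E$. By Step 3, its fixed set on $T\times E$ lies in $(T\setminus T^\circ)\times E^\gamma$, which has codimension at least three.

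**$K_T$ is ample.** Since $\pi$ is étale and $K_E\sim0$, on $T^\circ\times E$ we have
$$\operatorname{pr}_1^*(mK_{T^\circ})\sim\pi^*(mK_X)\sim\operatorname{pr}_1^*p^*H.$$
Restricting to $T^\circ\times\{0\}$ gives $mK_T\sim p^*H$ on the big open set $T^\circ$, hence on $T$. The divisor $p^*H$ is ample because $p$ is finite.

**$Y$ is canonical.** Choose a rational $m$-canonical form $\sigma$ with $\operatorname{div}_X\sigma=f^*H$, and regard it as a form on every birational model of $X$. By Step 3, the divisors $\operatorname{div}_Y\sigma$ and $g^*H$ agree on $Y^\circ$. The complement $Y\setminus Y^\circ=((T\setminus T^\circ)\times E)/G$ contains no divisor, so
$$\operatorname{div}_Y\sigma=g^*H.$$
In particular, $mK_Y$ is Cartier. Take a common resolution $\alpha:W\to X$, $\beta:W\to Y$. Since $f\alpha=g\beta$,
$$m(K_W-\beta^*K_Y)=\operatorname{div}_W\sigma-\beta^*g^*H=\operatorname{div}_W\sigma-\alpha^*f^*H=m(K_W-\alpha^*K_X).$$
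The right side is effective because $X$ is canonical. So $Y$ is canonical.

This proves (1), (2) and (3). ∎

## 4. Proof of "if"

Let $\varphi:X\dashrightarrow Y=(T\times E)/G$ be birational, and assume (1), (2) and (3). Let $g:Y\to T/G$ be the projection. For sufficiently divisible $l$,
$$H^0(X,lK_X)=H^0(Y,lK_Y)=H^0(T\times E,lK_{T\times E})^G=H^0(T,lK_T)^G.$$
The first equality holds because $X$ and $Y$ are canonical. The second holds because the quotient map is étale over a big open set. For the third, $G$ acts on a nonzero regular form $dz$ on $E$ by a character, so $(dz)^{\otimes l}$ is invariant.

Since $K_T$ is ample, taking $\operatorname{Proj}$ identifies $S$ with $T/G$ and $f$ with $g\circ\varphi$.

Let $S^\circ\subset S$ be the complement of the images of $\operatorname{Sing}X$, of $\operatorname{Sing}T$, and of the non-free locus in $T\times E$. These three sets have dimension at most $n-3$, so $S^\circ$ is big. Over $S^\circ$, both $X$ and $Y$ are smooth. The fibres of $g$ over $S^\circ$ are elliptic, since their reductions are free quotients $E/G_t$, where $G_t$ is the stabiliser of a point $t\in T$. By (C), $\varphi$ is a morphism over $S^\circ$.

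Let $C\subset S^\circ$ be a general curve. By Bertini's theorem, $Z=f^{-1}(C)$ and $Z'=g^{-1}(C)$ are smooth projective surfaces. The map $\varphi$ is an isomorphism on a general fibre of $f$, so it restricts to a birational morphism $Z\to Z'$ over $C$. We saw in §2 that $K_Z$ is nef. Hence $Z$ has no $(-1)$-curves, and $Z\to Z'$ is an isomorphism.

All fibres of $f$ over $C$ are therefore elliptic, and $(*)$ gives $c_1^{n-2}c_2(X)=0$. ∎

## 5. Remarks

The proof is complete, and it does not depend on these remarks. The last two explain why two further statements of [HS] are not reproved here. They refer to the version dated 23 December 2020.

**5.1. Hypotheses.** We never used $\mathbb Q$-factoriality. We used terminality only to know that $X$ is canonical and smooth in codimension two. The theorem therefore holds under these weaker assumptions on the singularities.

**5.2. Isotriviality alone does not suffice.** The original proof passes through [HS, Theorem 1.6]. That statement assumes only that $f$ is generically isotrivial. It asserts that, after flops, $X$ is a terminalization over $S$ of a quotient $(T\times E)/G$, with $G$ acting diagonally and faithfully on each factor. This fails in that generality.

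Let $X\to\mathbb P^1$ be the Weierstrass surface $y^2=x^3+a$, where $a$ is a binary form of degree $18$ with simple zeros. It is smooth, has $j=0$, and has $K_X\sim f^*\mathcal O(1)$. Its singular fibres are $18$ cuspidal cubics, so $e(X)=36$.

Surfaces have no flops, and all fibres of $X$ are irreducible. So a birational morphism $X\to(T\times E)/G$ over $\mathbb P^1$ would be an isomorphism. The quotient map $T\times E\to X$ would be étale in codimension one, hence étale by purity of the branch locus. This would give $e(X)=0$, a contradiction.

Our Step 3 avoids the problem by using that the fibres are elliptic in codimension one. The separate lower bound for nonzero $-c_1c_2$ on threefolds [HS, Theorem 1.5] is deduced there from Theorem 1.6, and I make no claim about it.

**5.3. The triple $(T,E,G)$ is not unique.** Step 2 involves a choice of $L$, and some choice is unavoidable, contrary to [HS, Corollary 1.2(d)]. Let $u:D\to E$ be a double cover with $D$ of genus two, and put
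$$T=\{(c,x)\in D\times E: u(c)=2x\}.$$
This curve is étale of degree four over $D$ and is a ramified double cover of $E$. So it is smooth and connected of genus five. The group $E[2]$ acts freely on $T$ by translating $x$, and on $E$ by translation. The map $((c,x),y)\mapsto(c,y-x)$ identifies $(T\times E)/E[2]$ with $D\times E$. Thus $(T,E,E[2])$ and $(D,E,\{1\})$ both satisfy (1)–(3) for $X=D\times E$.
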